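\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\im}{{\rm Im}\,}

\title{Symmetric associative submanifolds of the squashed 7-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the compact associative submanifolds of the squashed $S^7$ whose symmetry group has dimension at least three. There are exactly thirteen homogeneous ones, eight more than in the previously accepted list. The others are one $\R P^3\#\R P^3$ and two families of $S^1\times S^2$, indexed by the rational numbers in two explicit intervals. We also give a classification for every value of the squashing parameter.

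Then we show that a 2-torus symmetry allows infinitely many topological types, by constructing embedded associative lens spaces which are not ruled by Hopf circles.
\end{abstract}

\section{Introduction}

The group $G=\Sp(1)\Sp(2)$ acts on $S^7\subset\HH^2$ by $(q,U)\cdot x=Ux\bar q$. It preserves a family of coclosed $G_2$-structures $\varphi_\tau$, where $\tau>0$ is the factor by which the round metric is multiplied along the fibers of the Hopf fibration $\pi:S^7\to S^4$. Up to scale, $\varphi_{1/5}$ is the nearly parallel structure of the squashed $S^7$ (\cite{FKMS}). Its associative submanifolds are the links of the Cayley cones in a cone of holonomy ${\rm Spin}(7)$.

Following Lotay's work on the round $S^7$ (\cite{Lo}), Kawai \cite[Theorem 1.3]{K} stated that the squashed $S^7$ has five homogeneous associative submanifolds. They are all fibers of $\pi$ or Hopf lifts of pseudoholomorphic curves in $\mathbb{C}P^3$, and he asked for other examples. Ball and Madnick \cite{BM} found infinitely many topological types by letting the direction of the Hopf circles vary. Their examples are {\bf Hopf-ruled}, that is, unions of circles $\{xe^{sv};s\in\R\}$ with $v\in S^2\subset\im\HH$.

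Throughout, submanifolds are compact, connected and embedded, and congruence refers to $G$. We write $\Sym(A)$ for the identity component of the stabilizer of $A$ in $G$, and call $A$ homogeneous if $\Sym(A)$ is transitive on it.

First, we classify the homogeneous associative submanifolds. Define $\rho_m:\Sp(1)\to\Sp(2)$ by $\rho_1(g)=\diag(g,1)$ and $\rho_2(g)=\diag(g,g)$, and let $\rho_3$ be the irreducible representation (\ref{rho3}). Let $K_m$ and $\hat K_m$ be the subgroups of $G$ acting by
\[
K_m:\ x\mapsto\rho_m(g)x,\qquad \hat K_m:\ x\mapsto\rho_m(g)x\bar g\qquad(g\in\Sp(1)).
\]
Let $T^3$ be the maximal torus acting by $x\mapsto\diag(e^{i\beta},e^{i\gamma})xe^{i\alpha}$, and let $\SO(2)\subset\Sp(2)$ be the group of real rotation matrices $R_\chi$.

\begin{thm}\label{main1}
Let $\tau>0$. The following orbits are associative in $(S^7,\varphi_\tau)$, and every homogeneous associative submanifold is congruent to exactly one of them.
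\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
$L_1$&$K_1\cdot(1,0)$&$S^3$\\
$L_2$&$K_2\cdot(1,i)/\sqrt2$&$S^3$\\
$A_1$&$T^3\cdot(1+k,1+j)/2$&$T^3$\\
$A_2$&$K_3\cdot(1,0)$&$S^3/\Z_3$\\
$A_3$&$K_3\cdot(0,1)$&$S^3$\\
$B_1$&$\hat K_2\cdot(j,k)/\sqrt2$&$\R P^3$\\
$B_2$&$\hat K_3\cdot(1,0)$&$S^3/Q_8$\\
\hline
$C_1$&$K_1\cdot(1,\sqrt{3\tau})/\sqrt{1+3\tau}$&$S^3$\\
$C_2$&$\hat K_1\cdot(i\sqrt r,\sqrt{1-r})$&$S^3$\\
$C_3^\pm$&$\SO(2)\hat K_2\cdot(i\cos\xi,\sin\xi)$&$S^1\times S^2$\\
$C_4^\pm$&$\hat K_3\cdot(i\cos\frac t2,i\sin\frac t2)$&$S^3/\Z_4$\\
$C_5$&$\hat K_3\cdot(q,q)/\sqrt2$, only if $\tau>1+2/\sqrt3$&$\R P^3$\\
\hline
\end{tabular}
\end{center}
Here $r\in(0,1)$ is the unique solution, and $\xi\in(0,\pi/2)$ and $t\in(0,\pi)$ each run over the two solutions, of
\begin{align}
(1+3\tau)r^2-(1-2\tau)r-\tau&=0,\label{eqC2}\\
(1+3\tau)\cos^22\xi-(1-\tau)\cos2\xi-2\tau&=0,\label{eqC3}\\
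(1+3\tau)(4\cos^2t-1)+8\tau\cos t&=0.\label{eqC4}
\end{align}
The unit quaternion $q=q_2j+q_3k$ is given by $q_2,q_3>0$ and
\begin{equation}\label{eqC5}
q_3^2-q_2^2=\frac{1+3\tau}{2\sqrt3\,\tau}.
\end{equation}
The first seven orbits are Hopf-ruled. The others have no nonzero vertical tangent vector. In particular, the squashed $S^7$ has exactly thirteen homogeneous associative submanifolds up to congruence, and six of them are not Hopf-ruled.
\end{thm}

\begin{rem}
The list of \cite{K}, which is quoted in \cite{BM}, consists of the first five entries. There are two reasons for the difference (we use the numbering of the arXiv version of \cite{K}). Section 6.1 there omits the subalgebras $\mathfrak{su}(2)$ which project nontrivially to both $\mathfrak{sp}(1)$ and $\mathfrak{sp}(2)$, that is, the groups $\hat K_m$. In Section 6.5.3 there, the entry $\eta_2(E_1^*)$ should be $+x_1^2$, and this sign produces $C_1$.
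\end{rem}

\begin{rem}
For $\tau=1/5$, the sphere $C_1$ has appeared in other contexts. It is minimal, and it is umbilic because of its isotropy group $\SO(3)$. So it is the totally geodesic sphere of curvature $4-4\tau$ found by Olmos and Rodr\'iguez-V\'azquez \cite{OR}. Its cone is invariant under the action for which Trinca \cite{Tr} constructed a Cayley fibration. We claim no novelty for this example. The Hopf-ruled $B_1$ and $B_2$, and $Z$ below, are instances of the general correspondence of \cite{BM}. Apart from $C_1$, we know of no earlier compact example which is not Hopf-ruled.
\end{rem}

Next, we replace homogeneity by the assumption $\dim\Sym(A)\geq3$. Set
\[
W(\xi)=\sin\xi\cos^3\xi\,(3\tau\cos^2\xi-\sin^2\xi),\qquad w=|W|^{1/3},\qquad \xi_0=\arctan\sqrt{3\tau}.
\]
Let $I_+=(0,\xi_0)$, $I_-=(\xi_0,\pi/2)$ and $c_\pm=\max_{I_\pm}w$. For $0<c<c_\pm$, define
\begin{equation}\label{period}
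\Theta_\pm(c)=2\int_{I_\pm\cap\{w>c\}}\frac{w\,d\xi}{\sqrt{w^2-c^2}}.
\end{equation}

\begin{thm}\label{main2}
Let $\tau>0$. Up to congruence and without repetition, the non-homogeneous associative submanifolds $A$ of $(S^7,\varphi_\tau)$ with $\dim\Sym(A)\geq3$ are the following.
\begin{enumerate}
\item $Z=\hat K_3\cdot\{(0,e^{si});s\in\R\}\cong\R P^3\#\R P^3$, which is Hopf-ruled.
\item The submanifolds $M_c^\pm\cong S^1\times S^2$ of Proposition \ref{cohom}, one for each $c\in(0,c_\pm)$ with $\Theta_\pm(c)\in2\pi\mathbb{Q}$. They have no nonzero vertical tangent vector, and there are infinitely many of them.
\end{enumerate}
For $\tau=1/5$, the map $\Theta_\pm$ is an increasing bijection from $(0,c_\pm)$ onto $(\arccos(\pm\frac14),\pi/\sqrt2)$. Hence the $M_c^\pm$ in the squashed $S^7$ correspond bijectively to the rational numbers in
\[
\left(\frac{\arccos(\pm1/4)}{2\pi},\ \frac1{2\sqrt2}\right).
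\]
\end{thm}

Thus only eight diffeomorphism types occur when $\dim\Sym(A)\geq3$. This finiteness fails in dimension two, even if Hopf-ruled submanifolds are excluded.

\begin{thm}\label{main3}
For every $\tau>0$ there is $p_0$ with the following property. For each integer $p\geq p_0$, $(S^7,\varphi_\tau)$ contains an associative lens space with fundamental group $\Z_p$ which is invariant under a 2-torus and is not Hopf-ruled.
\end{thm}

\begin{rem}
We do not classify the associative submanifolds with $\dim\Sym(A)=2$, and we do not study deformations of the new examples. The monotonicity of $\Theta_\pm$ is asserted only for $\tau=1/5$.
\end{rem}

Section 2 reduces the associative condition for orbits to a critical point problem, which we solve in Section 3. Section 4 treats cohomogeneity one and completes the proof of Theorem \ref{main1}. In Section 5 we study $\Theta_\pm$ and finish the proof of Theorem \ref{main2}. Theorem \ref{main3} is proved in Section 6 by a shooting argument.

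\section{Preliminaries}

\subsection{The $G_2$-structures $\varphi_\tau$}

Points of $\HH^2$ are column vectors, although we print them as rows. We set $(e_1,e_2,e_3)=(i,j,k)$. The Hopf fibration is $\pi(x)=2xx^*-1$. It takes values in the traceless Hermitian matrices, and in coordinates
\begin{equation}\label{hopf}
\pi(x)=(|x_1|^2-|x_2|^2,\ 2x_1\bar x_2)\in\R\oplus\HH.
\end{equation}
Set $\eta=x^*dx=\sum\eta_le_l$, and define $\omega_1=\frac12d\eta_1+\eta_{23}$ and cyclically. These are the forms of \cite{K}, whose row vector is our $x^*$. With $\Xi=\eta_{23}\wedge\omega_1+\eta_{31}\wedge\omega_2+\eta_{12}\wedge\omega_3$, we have
\[
\varphi_\tau=\tau^{3/2}\eta_{123}+\tau^{1/2}\sum\eta_l\wedge\omega_l,\qquad *\varphi_\tau=\frac16\sum\omega_l^2+\tau\,\Xi
\]
(\cite{FKMS}, \cite[Proposition 4.3]{K}). By \cite{HL}, the span of independent vectors $v_1,v_2,v_3$ is associative for one of its orientations if and only if
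\begin{equation}\label{assoc}
*\varphi_\tau(v_1,v_2,v_3,\cdot)=0.
\end{equation}

\begin{lem}\label{prim}
The $G$-invariant 3-form
\[
\Omega=\frac12\sum\eta_l\wedge d\eta_l+(2+6\tau)\eta_{123}
\]
satisfies $d\Omega=12*\varphi_\tau$.
\end{lem}

\begin{proof}
We have $\Omega=\sum\eta_l\wedge\omega_l+(6\tau-1)\eta_{123}$. The definition of $\omega_l$ gives $d\eta_{123}=2\Xi$ and $d\sum\eta_l\wedge\omega_l=2\sum\omega_l^2+2\Xi$.
\end{proof}

\begin{rem}\label{fixed}
Suppose that a subgroup $H\subset G$ fixes $x$ and $v_1\wedge v_2\wedge v_3\in\Lambda^3T_xS^7$. Then the 1-form in (\ref{assoc}) is $H$-invariant. So it suffices to test (\ref{assoc}) on the vectors fixed by $H$.
\end{rem}

\subsection{Associative orbits as critical points}

The function $f$ below is a multi-moment map in the sense of \cite{MS}.

\begin{lem}\label{crit}
Let $K\subset G$ be $T^3$ or a group with Lie algebra $\mathfrak{su}(2)$. Let $X_1,X_2,X_3$ be the vector fields generated by a basis of its Lie algebra, and set $f=\Omega(X_1,X_2,X_3)$. A 3-dimensional orbit $K\cdot x$ is associative if and only if $df_x=0$.
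\end{lem}

\begin{proof}
A change of basis multiplies $f$ by a constant, so we may assume that $[X_1,X_2]\in\R X_3$ and cyclically. Since $L_{X_l}\Omega=0$, Cartan's formula gives $df=-d\Omega(X_1,X_2,X_3,\cdot)$. Now use Lemma \ref{prim} and (\ref{assoc}).
\end{proof}

The element $(p,P)\in\mathfrak{sp}(1)\oplus\mathfrak{sp}(2)$ generates the vector field $X=Px-xp$. Set $N=x^*Px\in\im\HH$. For two such fields $X,X'$, the identity $d\eta=dx^*\wedge dx$ gives
\begin{equation}\label{eta}
\eta(X)=N-p,\qquad d\eta(X,X')=-x^*[P,P']x-[p,p']+[N,p']+[p,N'].
\end{equation}

\begin{lem}\label{flem}
Let $P_l=d\rho_m(e_l)$, and let $N$ be the real $3\times3$ matrix with columns $N_l=x^*P_lx$. Set $\epsilon=0$ for $K_m$ and $\epsilon=1$ for $\hat K_m$. Then
\begin{equation}\label{f}
f=\epsilon-|N|^2+2\det N+6\tau\det(N-\epsilon I).
\end{equation}
\end{lem}

\begin{proof}
By (\ref{eta}), $\eta(X_l)=N_l-\epsilon e_l$ and
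\[
\tfrac12d\eta(X_1,X_2)=-N_3-\epsilon e_3+\epsilon(N_1\times e_2+e_1\times N_2).
\]
Let $\sigma_1,\sigma_2$ be the first two elementary symmetric functions of the eigenvalues of $N$. Summing cyclically, we find that $\frac12\sum\eta_l\wedge d\eta_l$ contributes $-|N|^2+\epsilon(3+2\sigma_2-2\sigma_1)$ to $f$. The form $\eta_{123}$ takes the value $\det(N-\epsilon I)=\det N-\epsilon(\sigma_2-\sigma_1+1)$.
\end{proof}

Note that $N(x\bar q)=RN(x)$, where $R={\rm Ad}(q)\in\SO(3)$. For $q=q_0+\sum q_le_l$ we have $R_{ll}=2q_0^2+2q_l^2-1$. With indices modulo 3,
\begin{equation}\label{det}
\det\bigl(R\,\diag(n_1,n_2,n_3)-I\bigr)=n_1n_2n_3-1+\sum_lR_{ll}(n_l-n_{l+1}n_{l+2}).
\end{equation}

\begin{lem}\label{groups}
A closed connected subgroup of $G$ of dimension at least 3 is conjugate to $T^3$, or contains a conjugate of one of the seven groups $\Sp(1)\times\{1\}$, $K_m$, $\hat K_m$.
\end{lem}

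\begin{proof}
Since $G$ has rank 3, the subgroup is either a maximal torus or contains the image of a nontrivial homomorphism $\Sp(1)\to\Sp(1)\times\Sp(2)$. The first component is trivial or an inner automorphism. The second is a quaternionic representation of dimension 2, so it is trivial or conjugate to some $\rho_m$.
\end{proof}

\section{Three-dimensional orbits}

The orbits of $\Sp(1)\times\{1\}$ are the fibers of $\pi$, which are associative and congruent to $L_1$. We now find the 3-dimensional associative orbits of the other groups in Lemma \ref{groups}.

\subsection{$T^3$-orbits}

Use the generators $(i,0)$, $(0,\diag(i,0))$ and $(0,\diag(0,i))$. Set $r=|x_1|^2$. A 3-dimensional orbit has $0<r<1$. On this set, write $\bar x_1ix_1=rv_1$ and $\bar x_2ix_2=(1-r)v_2$. Then $x\mapsto(r,v_1,v_2)\in(0,1)\times S^2\times S^2$ is a submersion, and (\ref{eta}) gives
\[
f=-6\tau\,r(1-r)\det(i,v_1,v_2).
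\]
At a critical point with $f=0$ we have $v_1,v_2\in\{\pm i\}$, and the orbit is 2-dimensional. The other critical points are those with $r=1/2$ and $(i,v_1,v_2)$ orthonormal. They form two orbits, which are exchanged by swapping $x_1$ and $x_2$. We obtain $A_1$.

\subsection{Orbits of $K_1$ and $\hat K_1$}

Here $N$ is $r=|x_1|^2$ times the rotation ${\rm Ad}(\bar x_1/|x_1|)$.

For $K_1$, the orbit is 3-dimensional when $r>0$, and $f=-3r^2+(2+6\tau)r^3$. The critical points with $r>0$ are given by $r=1$ and $r=1/(1+3\tau)$. We obtain $L_1$ and $C_1$.

For $\hat K_1$, the orbit is 3-dimensional when $r<1$. On this set $x\mapsto x_1$ is a submersion onto the open unit ball, and
\[
f=(1-r)^2(1+2r)-6\tau(1-r)\bigl((1+r)^2-4({\rm Re}\,x_1)^2\bigr).
\]
Regard $f$ as a function of $r$ and $({\rm Re}\,x_1)^2$. Its derivative in the second variable is nonzero, so a critical $x_1$ is real or purely imaginary.
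\begin{itemize}
\item The point $x_1=0$ gives a fiber of $\pi$.
\item For real $x_1\neq0$ we have $f=3(1-r)^2-(2+6\tau)(1-r)^3$. Thus $1-r=1/(1+3\tau)$, and the orbit is congruent to $C_1$.
\item For imaginary $x_1\neq0$, the derivative $df/dr$ is 6 times the left-hand side of (\ref{eqC2}). This quadratic is negative at $0$ and positive at $1$. We obtain $C_2$.
\end{itemize}
Both $C_1$ and $C_2$ are 3-spheres with 3-dimensional image in $S^4$.

\subsection{Orbits of $K_2$ and $\hat K_2$}

Split (\ref{hopf}) as $\R^5=\R^2\oplus\im\HH$. The group $\SO(2)$ rotates the first summand and $\rho_2$ rotates the second. So, up to these groups, $x=(\cos u,i\sin u)\bar q$ with $0\leq u\leq\pi/4$. There $N=R\,\diag(1,\cos2u,\cos2u)$, and (\ref{f}) becomes $f=\epsilon-1+6\tau\det(N-\epsilon I)$.

For $K_2$ we get $f=-1+6\tau\cos^22u$. The critical points are its extrema $u=0$ and $u=\pi/4$, which give $L_1$ and $L_2$.

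For $\hat K_2$, (\ref{det}) gives
\[
f=-12\tau(q_2^2+q_3^2)\sin^22u=-48\tau\,|\im x_1\times\im x_2|^2.
\]
The last expression is invariant under $\SO(2)\hat K_2$, so it equals $f$ everywhere. The orbit is 3-dimensional exactly when $f\neq0$. By Lagrange's multiplier rule, such a point is critical exactly when $x_1,x_2$ are imaginary, orthogonal and of equal length. We obtain $B_1\cong\SO(3)$.

\subsection{Orbits of $K_3$ and $\hat K_3$}

Set $\theta_l=2\pi(l-1)/3$ and define $\rho_3$ by
\begin{equation}\label{rho3}
P_l=-(1+2S_l)e_l,\qquad S_l=\begin{pmatrix}\cos\theta_l&\sin\theta_l\\ \sin\theta_l&-\cos\theta_l\end{pmatrix}.
\end{equation}
Since $\sum S_l=0$ and $S_lS_{l+1}+S_{l+1}S_l=-1$, we have $[P_l,P_{l+1}]=2P_{l+2}$. As $P_1=\diag(-3i,i)$, the representation is irreducible. Also $\rho_3(e_l)=\exp(\pi P_l/2)=e_l$. Hence $Q_8=\{\pm1,\pm i,\pm j,\pm k\}\subset\Sp(1)$ acts through $\hat K_3$ by conjugation, and its fixed points in $S^7$ are the real vectors $x(t)=(\cos\frac t2,\sin\frac t2)$.

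The induced representation on $\R^5$ is irreducible, so it is the space of traceless symmetric $3\times3$ matrices. The plane fixed by $Q_8$ consists of the diagonal matrices and meets every orbit. Therefore every orbit of $K_3$ or $\hat K_3$ contains a point $x(t)\bar q$. We compute
\[
P_lx(t)=n_l\,x(t)e_l+2\sin(t-\theta_l)\,x(t+\pi)e_l,\qquad n_l=-1-2\cos(t-\theta_l).
\]
Call $t$ {\bf regular} if $t\notin\frac\pi3\Z$. For regular $t$, the stabilizer of $\pi(x(t))$ is $Q_8$. Moreover, the orbit directions together with the variations of $t$ and $q$ span $TS^7$. For $t=0,\pi$, the stabilizer of $\pi(x(t))$ is the normalizer of the circle $\{e^{si}\}$.

The normalizer of $Q_8$, acting through $\hat K_3$, preserves the set of points $x(t)\bar q$. The element $(1+i+j+k)/2$ permutes the $e_l$ cyclically and shifts $t$ by $2\pi/3$ modulo $2\pi$. The element $e^{\pi i/4}$ fixes $i$ and replaces $t$ by $-t$. We use these symmetries without further mention.

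At $x(t)\bar q$ we have $N=R\,\diag(n_l)$, and
\[
\sum n_l^2=9,\qquad n_1n_2n_3=2-2\cos3t,\qquad n_l-n_{l+1}n_{l+2}=-1-2\cos2(t-\theta_l).
\]
For $K_3$, it follows that $f={\rm const}-(4+12\tau)\cos3t$. The critical points are the extrema $t=0,\pi$. They give $A_2$ and $A_3$, with stabilizers $\Z_3$ and $\{1\}$.

For $\hat K_3$, (\ref{f}) and (\ref{det}) give
\begin{align}
f&={\rm const}-(4+12\tau)\cos3t+6\tau\sum_{a=0}^3\mu_aq_a^2,\label{f3}\\
\partial_tf&=12(1+3\tau)\sin3t+48\tau\sum_{l=1}^3q_l^2\sin2(t-\theta_l),\label{f3t}
\end{align}
where $\mu_0=-3$ and $\mu_l=1-4\cos2(t-\theta_l)$. At a critical point, $q$ is an eigenvector of $\diag(\mu_a)$ and $\partial_tf=0$. For regular $t$ these conditions are also sufficient.

\underline{Regular $t$.} We have $\mu_0\neq\mu_l$, and $\mu_2=\mu_3$ holds only when $\cos t=0$. This leaves three cases.
\begin{itemize}
\item If $q=\pm1$, then $\partial_tf\neq0$.
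\item If $q=\pm i$, then $\partial_tf=0$ is (\ref{eqC4}). As an equation for $\cos t$, it has one root in $(-1,-\frac12)$ and one in $(0,\frac12)$. We obtain $C_4^\pm$. The stabilizer is the centralizer $\Z_4$ of $i$ in $Q_8$.
\item If $t=\pi/2$ and $q=q_2j+q_3k$ with $q_2q_3\neq0$, then $\partial_tf=0$ is (\ref{eqC5}). It is solvable exactly when $1+3\tau<2\sqrt3\tau$, that is, $\tau>1+2/\sqrt3$. The four solutions are conjugate under $Q_8$. We obtain $C_5$, with stabilizer $\{\pm1\}$.
\end{itemize}

\underline{$t=0$ or $\pi$.} Now $(\mu_a)=(-3,-3,3,3)$, so $q$ lies in ${\rm span}(1,i)$ or in ${\rm span}(j,k)$. The element $e^{si}$ sends $x(t)\bar q$ to $x(t)e^{n_1si}\bar qe^{-si}$, where $n_1=-3$ for $t=0$ and $n_1=1$ for $t=\pi$.

If $q\in{\rm span}(j,k)$, this circle moves $q$ to $j$, and then (\ref{f3t}) is nonzero. If $q\in{\rm span}(1,i)$ and $t=\pi$, the circle fixes the point, so the orbit is not 3-dimensional. If $q\in{\rm span}(1,i)$ and $t=0$, the circle moves $q$ to $1$. This point is a global minimum of (\ref{f3}), hence critical. We obtain $B_2$, with stabilizer $Q_8$.

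\begin{rem}\label{ruled}
Each of the first seven orbits in Theorem \ref{main1} contains the Hopf circle $\{xe^{si}\}$ through the listed point $x$. By homogeneity it is Hopf-ruled. The orbits $C_1,C_2,C_4^\pm,C_5$ project onto 3-dimensional orbits in $S^4$, so they have no nonzero vertical tangent vector.
\end{rem}

\section{Associative submanifolds of cohomogeneity one}

\subsection{The group $\hat K_3$}

As a representation of $\hat K_3$, $\R^8$ is the sum of the irreducible representations $\R^5$ and $\R^3$. The circle $\{e^{si}\}$ fixes exactly the vectors $(0,z)$ with $z\in\mathbb{C}$. Hence $Z$ is the union of the orbits in $S^7$ of dimension less than 3. The element $j$ fixes $(0,1)$ and negates $(0,i)$, so $(0,1)\in\R^5$ and $(0,i)\in\R^3$.

Thus $Z$ is the image of the map
\[
S^1\times S^2\ni(s,v)\longmapsto\cos s\ \mathcal V(v)+\sin s\ v\in\R^5\oplus\R^3,
\]
where $\mathcal V$ is the Veronese map. This is an immersion which identifies only $(s,v)$ and $(-s,-v)$. So $Z$ is an embedded $\R P^3\#\R P^3$. It is associative by Remark \ref{fixed}, because the only tangent vectors of $S^7$ fixed by the isotropy circle are the multiples of $\partial_s$. It is Hopf-ruled by its definition.

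If a compact connected group acts transitively on a manifold, then the image of its fundamental group is central and of finite index in that of the manifold. Since $\pi_1(Z)=\Z_2*\Z_2$ is infinite with trivial center, $Z$ is not homogeneous.

\subsection{The group $\hat K_2$}

The group $\hat K_2\cong\SO(3)$ fixes the circle of real vectors. Its 2-dimensional orbits fill the image of
\[
\Phi(\xi,\vartheta,\chi,v)=R_\chi\,(\cos\xi\ e^{\vartheta v},\ \sin\xi),
\]
where $|\xi|<\pi/2$, $0<\vartheta<\pi$, $\chi\in\R/2\pi\Z$ and $v\in S^2$. The map $\Phi$ is a double covering of its image, with deck transformation $(\xi,\vartheta,\chi,v)\mapsto(-\xi,\pi-\vartheta,\chi+\pi,-v)$. The group acts by rotating $v$.

Since $W$ is a constant times $\sin\xi\cos^3\xi\sin(\xi_0-\xi)\sin(\xi_0+\xi)$, we have $(\log w)''<0$ on $I_\pm$. So $w$ has exactly one critical point $\xi_\pm$ in $I_\pm$.

\begin{prop}\label{cohom}
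Consider the system
\begin{equation}\label{ode}
\frac{d\xi}{d\chi}=-\cos\vartheta,\qquad\frac{d\vartheta}{d\chi}=\frac{w'(\xi)}{w(\xi)}\sin\vartheta\qquad(\xi\in I_\pm).
\end{equation}
It has the first integral $c=w(\xi)\sin\vartheta\in(0,c_\pm]$. Let $M_c^\pm$ be the image under $\Phi$ of the product of $S^2$ and a solution with this value of $c$. The associative submanifolds which are invariant under $\hat K_2$ and contain no 3-dimensional orbit are, up to congruence,
\[
L_1,\qquad C_1,\qquad C_3^\pm=M^\pm_{c_\pm},\qquad M_c^\pm\ \text{ with }c<c_\pm,\ \Theta_\pm(c)\in2\pi\mathbb{Q}.
\]
The $M_c^\pm$ in this list are diffeomorphic to $S^1\times S^2$, have no nonzero vertical tangent vector, and are pairwise non-congruent. They are homogeneous only for $c=c_\pm$.
\end{prop}

\begin{proof}
Write $C=\cos\xi$ and $S=\sin\xi$, and let $\sigma$ be the area form of $S^2$. Then $\Phi^*\eta=\kappa v+a\,dv-b\,v\times dv$, where
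\[
\kappa=C^2d\vartheta+2CS\sin\vartheta\,d\chi,\qquad a=C^2\sin\vartheta\cos\vartheta,\qquad b=C^2\sin^2\vartheta.
\]
It follows that $\eta_{123}=(a^2+b^2)\kappa\wedge\sigma$ and
\[
\tfrac12\sum\eta_l\wedge d\eta_l=\tfrac12\kappa\wedge d\kappa+(b\,da-a\,db-2b\kappa)\wedge\sigma.
\]
Hence $\Phi^*\Omega=\frac12\kappa\wedge d\kappa+\lambda\wedge\sigma$, where
\[
\lambda=C^4(6\tau C^2-2S^2-1)\sin^2\vartheta\,d\vartheta+4W\sin^3\vartheta\,d\chi.
\]
The derivative of $C^4(6\tau C^2-2S^2-1)$ is $-12W$. So $\Phi^*d\Omega=d\lambda\wedge\sigma$, with
\[
d\lambda=4\sin^2\vartheta\,\bigl(-3W\,d\xi\wedge d\vartheta+W'\sin\vartheta\,d\xi\wedge d\chi+3W\cos\vartheta\,d\vartheta\wedge d\chi\bigr).
\]
The zeros of $W$ in $|\xi|<\pi/2$ are simple. Therefore the kernel of $d\lambda$ is spanned by the nowhere vanishing field
\[
Y=-3W\cos\vartheta\,\partial_\xi+W'\sin\vartheta\,\partial_\vartheta+3W\,\partial_\chi.
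\]
The tangent vectors fixed by the isotropy circle are spanned by $\partial_\xi,\partial_\vartheta,\partial_\chi$. By Remark \ref{fixed}, $\Phi(\Gamma\times S^2)$ is associative for a curve $\Gamma$ exactly when $\Gamma$ is tangent to $Y$.

Let $A$ be as in the statement. Removing the real vectors from $A$ leaves a connected dense subset. This subset must be $\Phi(\Gamma\times S^2)$ for a maximal integral curve $\Gamma$ of $Y$. Along $\Gamma$ the function $W\sin^3\vartheta$ is constant.

If this constant is zero, then $\xi\in\{0,\pm\xi_0\}$ and $\chi$ are constant, and $\vartheta$ runs over $(0,\pi)$. The closure is congruent to $L_1$ or $C_1$.

Otherwise we may assume that $\xi\in I_\pm$, and $\Gamma$ solves (\ref{ode}). The level $c=c_\pm$ is the equilibrium $(\xi_\pm,\pi/2)$, and it gives an orbit of $\SO(2)\hat K_2$. A level $c<c_\pm$ is a closed orbit in the $(\xi,\vartheta)$-plane. As $\cos\vartheta=\pm\sqrt{1-c^2/w^2}$ on it, its period is $\Theta_\pm(c)$. Solutions with the same $c$ differ by the action of $\SO(2)$. If $\Theta_\pm(c)\notin2\pi\mathbb{Q}$, then $\Gamma$ is dense in a 2-torus, which is impossible for a compact $A$. If $\Theta_\pm(c)\in2\pi\mathbb{Q}$, then $\Gamma$ is a simple closed curve. Since $\Phi$ is injective on $\{\xi>0\}$, we get an embedded $S^1\times S^2$.

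Next set $u=e^{\vartheta v}$. The horizontal part of $d\Phi$ is $R_\chi(-Su,C)$ multiplied on the right by
\[
d\xi-SC\,\bar u\,du+(S^2\bar u+C^2u)\,d\chi.
\]
This form maps $T_vS^2$ isomorphically onto $v^\perp\subset\im\HH$. Its value on the tangent vector of a solution of (\ref{ode}) is $v\sin\vartheta$ times
\[
\cos2\xi-SC\frac{w'}w=\frac{2\tau C^2}{3\tau C^2-S^2}\neq0.
\]
So no nonzero tangent vector is vertical. Putting $w'=0$ in this identity gives (\ref{eqC3}), which identifies $M^\pm_{c_\pm}$ with $C_3^\pm$.

Finally, $G$ preserves the quadratic form $|\eta|^2$ and the round metric. On the tangent plane of a $\hat K_2$-orbit their ratio is $\cos^2\xi$. By the isotropy action, the tangent vector of $\Gamma$ is orthogonal to this plane for both forms. Thus $\cos^2\xi$ is the unique multiple eigenvalue of $|\eta|^2$ on $TM_c^\pm$. Hence the range $\{\xi\in I_\pm;w(\xi)\geq c\}$ of $\xi$ is a congruence invariant, and it is a point if $M_c^\pm$ is homogeneous. This range determines $c$ and the sign.
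\end{proof}

\subsection{Completion of the classification}

\begin{prop}\label{list}
An associative submanifold $A$ with $\dim\Sym(A)\geq3$ is congruent to an orbit listed in Theorem \ref{main1}, to $Z$, or to some $M_c^\pm$ with $\Theta_\pm(c)\in2\pi\mathbb{Q}$.
\end{prop}

\begin{proof}
Apply Lemma \ref{groups} to $\Sym(A)$. If the resulting group has a 3-dimensional orbit in $A$, then this orbit is open and closed in $A$, and Section 3 applies. Assume that there is no such orbit.

Suppose that $\Sym(A)=T^3$. Write $x=(z_1+jz_2,z_3+jz_4)$. Then $T^3$ acts on $z\in\mathbb{C}^4$ with weights $\alpha\pm\beta$, $\alpha\pm\gamma$, any three of which are independent. So $A$ lies in the union of the six 3-spheres on which two of the $z_a$ vanish. These spheres meet only along circles, so $A$ is one of them. But each of them has a nonabelian symmetry group, a contradiction.

The groups $\Sp(1)\times\{1\}$, $K_2$ and $K_3$ have only 3-dimensional orbits. For $K_1$ and $\hat K_1$, the smaller orbits fill one fiber of $\pi$. For $\hat K_3$ they fill $Z$. The group $\hat K_2$ is treated in Proposition \ref{cohom}.
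\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Remark \ref{ruled} and the results of this section, it only remains to distinguish the orbits with the same diffeomorphism type.

The spheres $L_1,L_2,A_3,C_1,C_2$ span subspaces of $\R^8$ of dimensions $4,4,8,5,7$. Of the first two, only $L_1$ is a fiber. The orbit $B_1$ is Hopf-ruled, while $C_5$ is not. Proposition \ref{cohom} distinguishes $C_3^+$ from $C_3^-$.

For $C_4^\pm$, consider the operator $y\mapsto\int\langle y,x\rangle x$ on $\R^8$, where $x$ runs over the orbit with its invariant probability measure. Its spectrum is a congruence invariant. We know that $(0,i)\in\R^3$. The vector $(i,0)$ has weight $4$ for the circle $\{e^{si}\}$, so it lies in $\R^5$. By Schur's lemma, the operator is $\frac15\cos^2\frac t2$ on $\R^5$ and $\frac13\sin^2\frac t2$ on $\R^3$. So its spectrum determines $\cos t$.
\end{proof}

\section{The period function}

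Fix a sign and drop it from the notation, except in $\xi_\pm$ and $c_\pm$. Set
\[
y=\int w\,d\xi,\qquad V=\tfrac12(c_\pm^2-w^2),\qquad F=V_y=-w',\qquad K=F_y=-w''/w.
\]
Then $K(\xi_\pm)>0$. Hence $g={\rm sign}(\xi-\xi_\pm)\sqrt{2V}$ is a smooth coordinate on $I$, with range $(-c_\pm,c_\pm)$. With $h=dy/dg=g/F>0$, (\ref{period}) becomes
\begin{equation}\label{theta}
\Theta(c)=2\int_{-\pi/2}^{\pi/2}h\Bigl(\sqrt{c_\pm^2-c^2}\,\sin s\Bigr)ds.
\end{equation}

\begin{lem}\label{limits}
The function $\Theta$ is continuous. It tends to $2\pi/\sqrt{K(\xi_\pm)}$ as $c\to c_\pm$, and to twice the length of $I$ as $c\to0$. For every $\tau$, the function $\Theta_+$ is not constant.
\end{lem}

\begin{proof}
The continuity and the first limit follow from (\ref{theta}). For the second limit, write
\[
\frac\Theta2=\int_{w>c}\sqrt{1-c^2/w^2}\,d\xi+\int_{w>c}\frac{c^2\,d\xi}{w\sqrt{w^2-c^2}}.
\]
The first term tends to the length of $I$. Near the endpoints of $I$, $|w'|$ is bounded below by a positive constant, because $W$ vanishes there to order 1 or 3. Since $\int_c^\infty c^2w^{-1}(w^2-c^2)^{-1/2}dw=\pi c/2$, the second term is $O(c)$.

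The endpoints of $I_+$ are simple zeros of $W$, so $I_+\cap\{w\leq c\}$ has length $O(c^3)$. Using $w/\sqrt{w^2-c^2}\geq1+c^2/(2w^2)$, we get $\Theta_+(c)>2\xi_0$ for small $c$. As the limit is $2\xi_0$, the function $\Theta_+$ is not constant.
\end{proof}

The next lemma combines the criteria of Chicone \cite{Ch} and Schaaf \cite{Sc}. Schaaf's inequality $\Sigma>0$ fails on part of $I_+$, so we need the following form, in which it is assumed only where $\Delta>0$.

\begin{lem}\label{mono}
Set $\Delta=3K^2-FK_y$ and $\Sigma=3KK_{yy}-5K_y^2$. Suppose that $K>0$ on $I$ and that $\Sigma>0$ wherever $\Delta>0$. Then $\Theta$ is strictly increasing.
\end{lem}

\begin{proof}
Differentiating $h=g/F$ twice gives
\[
\frac{d^2h}{dg^2}=\frac{hE}{F^4},\qquad E=2V\Delta-3F^2K.
\]
We claim that $E<0$ for $\xi\neq\xi_\pm$. This is clear where $\Delta\leq0$. Where $\Delta>0$, set $\Psi=E/\Delta=2V-3F^2K/\Delta$. Differentiation gives
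\[
\Psi_y=-F^3\Sigma/\Delta^2.
\]
So $\Psi$ strictly decreases as we move away from $\xi_\pm$. Take a component of $\{\Delta>0,\ \xi\neq\xi_\pm\}$, and consider its endpoint nearest to $\xi_\pm$. If $\Delta$ vanished there, $\Psi$ would tend to $-\infty$, which contradicts the monotonicity. So this endpoint is $\xi_\pm$, where $\Psi=0$. The claim follows.

Hence $h$ is strictly concave, and $h(g)+h(-g)$ is strictly decreasing for $g>0$. Now use (\ref{theta}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The classification follows from Section 4. By Lemma \ref{limits}, $\Theta_+$ takes infinitely many values in $2\pi\mathbb{Q}$.

Let $\tau=1/5$ and set $D=4\cos2\xi-1$. Then $I_+$ corresponds to $0<D<3$, and $I_-$ to $-5<D<0$. Their lengths are $\frac12\arccos(\pm\frac14)$. The function $W^2$ is a constant times $D^2(3-D)(5+D)^3$. We have
\[
(D')^2=4(3-D)(5+D),\qquad D''=-4(1+D),\qquad \frac{w'}w\,D'=\frac{4(5-D^2)}D.
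\]
From $K=-(w'/w)'-(w'/w)^2$ we obtain
\[
K=\frac{4(10-5D+4D^2-D^3)}{D^2(3-D)},\qquad K_D=\frac{4(D^3-10D^2+45D-60)}{D^3(3-D)^2}.
\]
The first cubic equals $(3-D)(D^2-D+2)+4$, so $K>0$. The points $\xi_\pm$ are given by $D=\pm\sqrt5$, and $K=8$ at both. By Lemma \ref{limits}, the limits of $\Theta_\pm$ are $\arccos(\pm\frac14)$ and $\pi/\sqrt2$.

Next, $\partial_y=w^{-1}\partial_\xi$ gives
\begin{align*}
\Delta&=3K^2+\frac{4(5-D^2)}DK_D
=\frac{16(3D^5-25D^4+88D^3-220D^2+325D-75)}{D^3(3-D)^2},\\
w^2\Sigma&=4(5+D)\Bigl(3K\bigl((3-D)K_{DD}-K_D/D\bigr)-5(3-D)K_D^2\Bigr)\\
&=\frac{128(5+D)\bigl(DQ(D)-75\bigr)}{D^5(3-D)^2},
\end{align*}
where $Q(D)=3D^4-47D^3+340D^2-1010D+1125$. The polynomial $Q$ is convex, since $Q''=36D^2-282D+680$ has negative discriminant. We check the hypothesis of Lemma \ref{mono} on four intervals.
\begin{itemize}
\item For $-5<D<0$, we have $Q>0$ termwise, so $\Sigma>0$.
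\item For $0<D\leq1/5$, the three pairs $3D^5-25D^4$, $88D^3-220D^2$ and $325D-75$ are negative, so $\Delta<0$.
\item For $1/5\leq D\leq1$, we use $Q(1)=411$ and $Q'(1)<0$. They give $DQ\geq411/5>75$, so $\Sigma>0$.
\item For $1\leq D<3$, we use $Q(5/2)=1725/16$ and $Q'(5/2)=-15/4$. They give $DQ>105$, so $\Sigma>0$.
\end{itemize}
Hence both $\Theta_+$ and $\Theta_-$ are strictly increasing.
\end{proof}

\section{Associative lens spaces}

In this section we prove Theorem \ref{main3}. Fix $\tau$, let $n$ be a large integer, and set $\varepsilon=1/(2n)$ and $\mu=3+1/\tau$. Constants may depend on $\tau$.

\subsection{Reduction to an ordinary differential equation}

In the coordinates $x=(z_1+jz_2,z_3+jz_4)$, the torus $T^3$ consists of the unitary matrices $\diag(h_1,\dots,h_4)$ with $h_1h_2=h_3h_4$. Consider the subtorus
\begin{equation}\label{T2}
T^2=\{\diag(u_1,\ u_2,\ u_1^{-n}u_2^{1-n},\ u_1^{n+1}u_2^n);\ |u_1|=|u_2|=1\}.
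\end{equation}
Its Lie algebra is given by $2n\alpha+\beta+\gamma=0$. On the sphere $S^3=\{z\in\R^4\}\cap S^7$ we use the coordinates
\[
x=(\sqrt r\,e^{ja/2},\ \sqrt{1-r}\,e^{jb/2}),\qquad\delta=b-a.
\]

\begin{lem}\label{reduce}
The $T^2$-orbits through a nonconstant solution of
\begin{equation}\label{sys}
\begin{aligned}
\dot r&=r(1-r)\bigl(\cos\delta-\varepsilon(\cos a+\cos b)\bigr),\\
\dot a&=(1-r)(1-\mu r)\sin\delta+\varepsilon\bigl((1-2r)\sin a+2(1-r)\sin b\bigr),\\
\dot b&=r(1-\mu(1-r))\sin\delta+\varepsilon\bigl((1-2r)\sin b-2r\sin a\bigr)
\end{aligned}
\end{equation}
with $0<r<1$ form an immersed associative 3-fold wherever they are 2-dimensional.
\end{lem}

\begin{proof}
Pull $\eta$ back by the action map $T^2\times S^3\to S^7$. We get
\[
\eta={\rm Ad}(e^{-i\alpha})\bigl(i(d\alpha+m_1)+j\kappa+km_2\bigr),
\]
where $\kappa=\frac12(r\,da+(1-r)\,db)$ and
\[
m_1=r\cos a\,d\beta+(1-r)\cos b\,d\gamma,\qquad m_2=r\sin a\,d\beta+(1-r)\sin b\,d\gamma.
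\]
Therefore
\begin{align*}
\eta_{123}&=-\kappa\wedge(d\alpha+m_1)\wedge m_2,\\
\sum\eta_l\wedge d\eta_l&=(d\alpha+m_1)\wedge dm_1+m_2\wedge dm_2+\kappa\wedge d\kappa+4\kappa\wedge d\alpha\wedge m_2.
\end{align*}
Set $\nu=d\beta\wedge d\gamma$. On $T^2$ we have $d\gamma\wedge d\alpha=d\alpha\wedge d\beta=\varepsilon\nu$. Hence $(d\alpha+m_1)\wedge m_2=H\nu$, where
\[
H=r(1-r)\sin\delta+\varepsilon\bigl(r\sin a-(1-r)\sin b\bigr).
\]
We also have
\[
\tfrac12(m_1\wedge dm_1+m_2\wedge dm_2)-2\kappa\wedge m_1\wedge m_2
=\bigl(\tfrac12\cos\delta\,dr+r(1-r)(r-\tfrac12)\sin\delta\,d\delta\bigr)\wedge\nu.
\]
The 1-form on the right differs from $3r(1-r)\cos\delta\,dr$ by an exact form. The forms $d\alpha\wedge dm_1$ and $\kappa\wedge d\kappa$ are closed. So $d\Omega=3\,d\lambda\wedge\nu$, where
\[
\lambda=r(1-r)\cos\delta\,dr-\tau H\,(r\,da+(1-r)\,db).
\]
The right-hand side of (\ref{sys}) is $1/\tau$ times the curl of $\lambda$ in the coordinates $(r,a,b)$. Thus it lies in the kernel of $d\lambda$, and (\ref{assoc}) holds on $TS^3$.

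The involution $x\mapsto jxj^{-1}$ belongs to $G$ and is the complex conjugation of $z$. It fixes exactly $S^3$ and negates both generators of $T^2$. Remark \ref{fixed} completes the proof.
\end{proof}

We record three properties of (\ref{sys}). First,
\begin{equation}\label{delta}
\dot\delta=(2r-1)\sin\delta-\varepsilon(\sin a+\sin b),
\end{equation}
so the surface $\delta=-\pi$ is invariant. Second, the lines on which $a,b\in\pi\Z$ are invariant. Third, the system is preserved by
\begin{equation}\label{rev}
(r,a,b,t)\longmapsto(1-r,-b,-a,-t).
\end{equation}

\subsection{A symmetric heteroclinic solution}

\begin{lem}\label{start}
For small $\varepsilon$ there is a family of solutions of (\ref{sys}), depending continuously on $b_0\in[\pi/4,3\pi/4]$, with
\[
r(0)=\tfrac12,\qquad b(0)=b_0,\qquad -C\varepsilon\leq\delta(0)\leq0.
\]
As $t\to-\infty$, each of them satisfies
\begin{equation}\label{asym}
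r=O(e^{t/3}),\qquad b\sim c\,e^{\varepsilon t}\ \ (c>0),\qquad\dot b\sim\varepsilon b,\qquad\delta=O(b).
\end{equation}
\end{lem}

\begin{proof}
The system extends smoothly to $r\in\R$, with $a,b\in\R/2\pi\Z$. For $\varepsilon=0$, the circle $\{r=\delta=0\}$ consists of equilibria with normal eigenvalues $\pm1$. Its unstable manifold is $\{\delta=0,\ r<1\}$.

We use Fenichel's theorem \cite{Fe} on compact normally hyperbolic manifolds of equilibria. It says that compact pieces of the unstable manifold persist as locally invariant manifolds, at $C^1$-distance $O(\varepsilon)$. They contain the orbits that stay in a small neighborhood of the circle in the past. This gives a backward invariant graph $\delta=d_\varepsilon(r,b)$ over $0\leq r\leq1/2$, with $\|d_\varepsilon\|_{C^1}=O(\varepsilon)$. It contains the lines $a=b=0$ and $a=b=\pi$.

Consequently the strip $0<b<\pi$ of the graph is backward invariant. On it we have $|\delta|\leq C\varepsilon\sin b$, $\sin a>0$ and $\dot r\geq r/3$. Take the solutions through the points of this strip with $r=1/2$.

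If $\delta(0)>0$, then (\ref{delta}) would make $\delta$ grow exponentially in backward time, contradicting $|\delta|\leq C\varepsilon$. So $\delta(0)\leq0$. Finally, on the strip (\ref{sys}) gives $\dot b=\varepsilon\sin b\,(1+O(r))$. As $r$ decays exponentially, (\ref{asym}) follows.
\end{proof}

\begin{lem}\label{shoot}
For small $\varepsilon$, one of the solutions in Lemma \ref{start} reaches a point with
\[
r=\tfrac12,\qquad a+b=0,\qquad-\pi<\delta<0,\qquad\dot r<0.
\]
\end{lem}

\begin{proof}
Set $\ell=\log(1/\varepsilon)$. We follow a solution as long as $0\leq t\leq\ell^2$ and $r\geq1/2$. All estimates are uniform in $b_0$.

The function $J=r(1-r)\sin\delta$ is conserved when $\varepsilon=0$. Hence $\dot J=O(\varepsilon)$, and $J=O(\varepsilon\ell^2)$. Since $\dot a=(1-\mu r)J/r+O(\varepsilon)$, we get
\[
a=b_0+O(\varepsilon\ell^4)=b_0+o(1).
\]
The function $\varrho=\log(r/(1-r))$ satisfies $\dot\varrho=\cos\delta+O(\varepsilon)$. The motion has three stages.

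(1) While $-1/2\leq\delta\leq0$, we have $\sin a\geq1/2$ and $\sin b>0$. Thus $\dot\varrho\geq1/2$ and $\dot\delta\leq(2r-1)\sin\delta-\varepsilon/2$. At $t=1$ we therefore have $\delta\leq-\varepsilon/2$ and $\varrho\geq1/2$. After that, $|\delta|$ grows exponentially at a rate independent of $\varepsilon$. So $\delta$ reaches $-1/2$ at a time $O(\ell)$.

(2) We always have $\delta>-\pi$. While $\delta\leq0$, (\ref{delta}) gives $\dot\delta\leq2\varepsilon$, so $\delta$ can increase by at most $2\varepsilon\ell^2=o(1)$. In particular, $\delta\leq-2/5$ from now on. As long as $\delta\geq-3\pi/4$, the estimate $J=o(1)$ forces $r=1-o(1)$, and then $\dot\delta\leq-1/3$. So $\delta$ reaches $-3\pi/4$ after a bounded time.

(3) From then on $\delta\leq-2\pi/3$, and so $\dot\varrho\leq-1/3$. At the start of this stage $\varrho=O(\ell)$, because $|\dot\varrho|\leq2$.

Hence $r$ returns to $1/2$ for the first time at some $t_*=O(\ell)<\ell^2$. The crossing is transverse, so $t_*$ is continuous in $b_0$. At $t_*$ we have $\sin\delta=4J=o(1)$, that is, $\delta=-\pi+o(1)$. Therefore
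\[
(a+b)(t_*)=2b_0-\pi+o(1).
\]
This is negative for $b_0=\pi/4$ and positive for $b_0=3\pi/4$. The intermediate value theorem gives the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}

Let $z(t)\in S^3$ be the solution given by Lemma \ref{shoot}. By (\ref{asym}), it tends to $(0,0,1,0)$ as $t\to-\infty$. It is symmetric under (\ref{rev}) about the time $t_*$, so it tends to $(1,0,0,0)$ as $t\to\infty$. Let $A$ be the closure of $T^2\cdot z(\R)$. It is obtained by adding the unit circles of the $z_3$-axis and the $z_1$-axis.

\underline{The interior is embedded.} The solution avoids the invariant lines $a,b\in\pi\Z$, so at least three coordinates of $z(t)$ are nonzero. Suppose that $h\in T^2$ sends $z(t_1)$ to $z(t_2)$. Then three entries of $h$ are $\pm1$, and so is the fourth, since $h_1h_2=h_3h_4$. Such an $h$ acts by $(a,b)\mapsto\pm(a,b)$ modulo $2\pi$, so it preserves (\ref{sys}). It therefore shifts the solution in time by $t_2-t_1$. Since $h^2=1$ and the solution is not periodic, $t_1=t_2$, and then $h=1$. By Lemma \ref{reduce}, $T^2\times\R\to S^7$ is an injective associative immersion.

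\underline{The ends are smooth.} Let $t\to-\infty$. By (\ref{asym}) and (\ref{sys}), we have $z_4\sim b/2$, $\dot z_4\sim\varepsilon z_4$ and $\ddot z_4=O(z_4)$. The functions $z_1,z_2$ and their first two time derivatives are $O(\sqrt r)$, which is $O(z_4^3)$ if $\varepsilon\leq1/18$. So $z_1,z_2$ are functions of $z_4$ whose derivatives of order $m$ are $O(z_4^{3-m})$, for $m=0,1,2$.

The characters $u_1^{-n}u_2^{1-n}$ and $u_1^{n+1}u_2^n$ in (\ref{T2}) have determinant $-1$. Hence $T^2$ acts simply transitively on the pairs $(\arg z_3,\arg z_4)$. It follows that, near the unit circle of the $z_3$-axis, $A$ is a $C^2$ graph over $(\arg z_3,z_4)\in S^1\times\{|z_4|<r_0\}$ for some $r_0>0$. By (\ref{rev}), the same argument applies at the other end, with $(\arg z_1,z_2)$ and the characters $u_1,u_2$.

Thus $A$ is a compact embedded $C^2$ submanifold, and it is associative by continuity. The associative equation for a graph is a first order elliptic system (\cite{Mc}), so $A$ is smooth.

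\underline{Topology.} The manifold $A$ is a union of two solid tori. In $\pi_1(T^2)=\Z^2$, their meridians are the stabilizers of the two end circles, namely $(n-1,-n)$ and $(0,1)$. So $A$ is a lens space with fundamental group $\Z_{n-1}$.

\underline{$A$ is not Hopf-ruled.} The second component of (\ref{hopf}) at $z(t_*)$ is $e^{-j\delta/2}$. The torus rotates the $(1,i)$-plane by $\beta-\gamma$ and the $(j,k)$-plane by $\beta+\gamma$. Since $-\pi<\delta<0$, and $\beta,\gamma$ are local coordinates on $T^2$, the orbit of $z(t_*)$ has 2-dimensional image in $S^4$. The first component $2r-1$ is constant on orbits and has nonzero time derivative at $t_*$. Hence $\pi|_A$ has rank 3 at $z(t_*)$, and no Hopf circle in $A$ passes through this point.

Taking $n=p+1$ completes the proof. \qed

\end{document}
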